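\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\PSp}{\mathrm{PSp}_4(\Z)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{Word problem, conjugacy problem and asphericity\\
for interval groups of type $G(e,e,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the interval group of a quasi-Coxeter element of the reflection
group $G(e,e,n)$ is a one-relator quotient of the affine Artin group
$A(\tilde A_{n-1})$. For $e\ge3$ we answer all six questions that Baumeister,
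Holt, Neaime and Rees have asked about interval groups. Although the interval is
usually not a lattice, the group has soluble word and conjugacy problems, is
torsion-free and has infinite cyclic centre, the interval monoid and the parabolic
subgroups embed, and the interval complex is aspherical. The case $e=2$ is that of
type $D_n$. There we solve the word problem and find the centre for $n=4$, using
the Torelli group of genus two; these problems remain open for $n\ge5$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This article determines the basic properties of an infinite family of interval
groups whose intervals are not lattices. The interval group of a Coxeter element
of a finite Coxeter group is the corresponding Artin group, and the lattice
property makes it a Garside group \cite{Bessis}. For a proper quasi-Coxeter element
the lattice property nearly always fails. Presentations are known
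\cite{BNR,BHNR2}, and in type $D_n$ the group is not the Artin group \cite{BHNR},
but little else has been proved about its structure.

Six questions are listed in \cite[Section 4]{BHNR2}. They concern (a) the word and
conjugacy problems, (b) the centre, (c) torsion, (d) the embedding of the interval
monoid, (e) parabolic subgroups, and (f) the asphericity of the interval complex.
Cainelli, Paolini and Zaccaria \cite{CPZ} recently gave a negative answer to (d) in
types $D_n$ $(n\ge5)$, $E_6$, $E_7$ and $E_8$. Baumeister, Paris and Rees
\cite{BPR} showed that the word problem in type $D_n$ cannot be approached through
a surjection onto the braid group on $n$ strands.

The group $W(D_n)$ is the member $e=2$ of the series $G(e,e,n)$, and the questions
make sense throughout that series. An element of $G(e,e,n)$ is
\emph{quasi-Coxeter} if it has reflection length $n$ and is a product of $n$
reflections that generate the group. Its underlying permutation then has two
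cycles, whose lengths we denote by $p$ and $q$. We assume throughout that $n\ge3$.

Let $a_1,\dots,a_n$ be the standard generators of $A(\tilde A_{n-1})$, numbered
around the $n$-gon. For $0\le t\le n-2$ put
\[ X=a_{t+2}a_{t+3}\cdots a_{n-1},\qquad Y=a_{t+1}a_t\cdots a_2,\qquad
   b=Y^{-1}Xa_nX^{-1}Y. \]
Write $\BR_e(g,h)$ for the relation $ghg\cdots=hgh\cdots$ with $e$ letters on each
side, and let $G^{(e)}_{n,t}$ be the quotient of $A(\tilde A_{n-1})$ by the
relation $\BR_e(a_1,b)$.

\begin{theorem}\label{thm:pres}
Let $e\ge2$. The interval group of a quasi-Coxeter element of $G(e,e,n)$ with
cycles of lengths $t+1$ and $n-t-1$ is isomorphic to $G^{(e)}_{n,t}$.
\end{theorem}

For $e=2$ and $1\le t\le n-3$ the extra relator is the $t$-twisted cycle
commutator, and $G^{(2)}_{n,t}$ is the group $G_{n,t}$ of \cite{BHNR}. That case of
Theorem~\ref{thm:pres} is known from \cite{BNR} and \cite[Theorem 1.1]{BHNR}. Our
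main result is the following; the interval monoid and complex are defined in
Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $e\ge3$, let $w$ be any quasi-Coxeter element of $G(e,e,n)$, let $G$ be its
interval group, and let $\Delta\in G$ be the generator corresponding to $w$. Then
$G$ embeds in a Garside group, and the following statements hold.
\begin{itemize}
\item[(a)] $G$ has soluble word and conjugacy problems, and satisfies a quadratic
isoperimetric inequality.
\item[(b)] The centre of $G$ is infinite cyclic, generated by $\Delta^k$, where
$k=epq/\gcd(ep,eq,n)$.
\item[(c)] $G$ is torsion-free.
\item[(d)] The interval monoid embeds in $G$, and so is cancellative.
\item[(e)] For each $v\le w$, the interval group of $v$ embeds in $G$. It is a
direct product of classical braid groups and at most one interval group of a
quasi-Coxeter element of a group $G(e,e,n')$.
\item[(f)] The interval complex of $w$ is a classifying space for $G$.
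\end{itemize}
\end{theorem}

\begin{remark}
When $p=1$ or $q=1$ the interval is the lattice of Bessis and Corran \cite{BC}, and
the theorem follows from Garside theory. In all other cases the interval is not a
lattice (Remark~\ref{rem:bowtie}). The hypothesis $e\ge3$ cannot be dropped, since
{\rm(d)} is false when $e=2$, $p,q\ge2$ and $n\ge5$ \cite{CPZ}.
\end{remark}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. The interval below $w$
in the larger group $G(e,1,n)$ turns out to be a lattice when $e\ge3$, and its
Garside group is an amalgamated product with $G$ as one factor. This strategy is
modelled on the treatment of Euclidean Artin groups by McCammond and Sulway
\cite{MS}. Our lattice is a finite analogue of the lattice of annular partitions of
Brestensky and Reading \cite{BR}; the poset for $e=2$ was studied by Nica and Oancea
\cite{NO}. The deduction of asphericity from the amalgam follows Paolini and
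Salvetti \cite{PS}, and Yan and Zhu \cite{YZ} have used the completion of \cite{MS}
to study affine dual monoids. Conjugacy problems and isoperimetric inequalities do
not in general pass to subgroups, so for (a) we construct an equivariant Lipschitz
retraction of the Garside group onto $G$.

In Section~\ref{sec:four} we use a different method for the smallest proper case
with $e=2$.

\begin{theorem}\label{thm:four}
The group $G_{4,1}=G^{(2)}_{4,1}$ has soluble word problem, and its centre is
infinite cyclic, generated by $\Delta^2$. The quotient by the centre has a
nonabelian free normal subgroup, with quotient a subgroup of finite index in
$\PSp$.
\end{theorem}

It is announced in \cite{CPZ} that the interval monoid embeds in $G_{4,1}$, which
would give another solution of this word problem. We have \emph{not} solved the
word problem for the groups $G_{n,t}$ of \cite{BHNR} with $n\ge5$. Those are the
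only groups $G^{(e)}_{n,t}$ for which it is left open here.

\section{Notation and preliminary lemmas}\label{sec:notation}

Let $R$ be a generating set of a group, closed under inversion and conjugation, and
let $\ell_R$ be word length. We write $u\le v$ if
$\ell_R(u)+\ell_R(u^{-1}v)=\ell_R(v)$, and $[1,w]=\{u:u\le w\}$. The \emph{interval
monoid} and \emph{interval group} of $w$ have a generator for each nontrivial
element of $[1,w]$, and a relation $u\cdot u'=uu'$ whenever $u\le uu'\le w$. We
identify the elements of $[1,w]$ with the generators, and write $\Delta$ for the
generator $w$. The \emph{interval complex} has one vertex, and a $k$-cell
$[u_1|\cdots|u_k]$ for each chain $1<u_1<u_1u_2<\dots<u_1\cdots u_k\le w$, with
faces as in the bar construction. Its fundamental group is the interval group.

We use the following standard facts. The map $u\mapsto u^{-1}w$ is an
order-reversing bijection of $[1,w]$. Conjugation by $\Delta$ permutes the
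generators in the same way as conjugation by $w$. The interval group is also
presented on the generators $R\cap[1,w]$, by equating all reduced factorisations of
$w$. A \emph{Hurwitz move} replaces adjacent factors $r,r'$ of a reduced
factorisation by $r',r'^{-1}rr'$, or the reverse; it gives a relation in the interval
monoid.

The next theorem collects what we need from Garside theory; see
\cite[Theorem 0.5.2]{Bessis}, \cite{Dehornoy} and \cite{CMW}.

\begin{theorem}\label{thm:garside}
Suppose that $L=[1,w]$ is a finite lattice, with interval monoid $\Gamma^+$ and
interval group $\Gamma$.
\begin{itemize}
\item[(i)] $\Gamma^+$ embeds in $\Gamma$. The order on $\Gamma$ given by
$y\le y'\Leftrightarrow y^{-1}y'\in\Gamma^+$ is a lattice order, preserved by all
left multiplications and by right multiplication by $\Delta^{\pm1}$, and
$L=\{y:1\le y\le\Delta\}$.
\item[(ii)] Each element of $\Gamma$ has a unique normal form
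$\Delta^ju_1\cdots u_k$, with $u_i\in L\setminus\{1,w\}$ and
$(u_i^{-1}w)\wedge u_{i+1}=1$. It lies in $\Gamma^+$ if and only if $j\ge0$. The
group $\Gamma$ is biautomatic.
\item[(iii)] The interval complex is aspherical. Its universal cover is the
simplicial complex on $\Gamma$ whose simplices are the chains
$y_0<\dots<y_k\le y_0\Delta$.
\end{itemize}
\end{theorem}

Now let $\zeta$ be a primitive $e$-th root of unity, where $e\ge2$. Let $V=\C^n$,
with orthonormal basis $v_1,\dots,v_n$, and let $\Omega=\{\zeta^kv_i\}$. The group
$\hat W=G(e,1,n)$ consists of the monomial matrices with nonzero entries in
$\langle\zeta\rangle$. Equivalently, it consists of the permutations of $\Omega$
that commute with multiplication by $\zeta$. The \emph{colour} of such a matrix, or
of one of its cycles, is the product of the corresponding nonzero entries. The
matrices of colour $1$ form $W=G(e,e,n)$.

For non-proportional $a,a'\in\Omega$, let $(a\ a')$ be the reflection with root
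$a-a'$, which exchanges $a$ and $a'$. These form the set $T$ of reflections of $W$.
The set $\hat T$ of reflections of $\hat W$ consists of $T$ and the diagonal
reflections. A diagonal reflection also has a root of the form $a-a'$, with
$a'=\zeta a$.

Put $\Mov(u)=(u-1)V=\Fix(u)^\perp$ and $\ell(u)=\dim\Mov(u)$. The dimension of
$\Fix(u)$ is the number of cycles of $u$ of colour $1$. A cycle of length $k$ is a
product of $k-1$ elements of $T$ and, if its colour is not $1$, one diagonal
reflection. Hence $\ell=\ell_{\hat T}$.

The \emph{graph} of a sequence in $T$ has vertices $1,\dots,n$, and an edge for each
term, joining the two coordinates that it moves. The next lemma also holds when
$\zeta$ has infinite order.

\begin{lemma}\label{lem:graph}
Let $r_1,\dots,r_n\in T$ have connected graph, and let $r_k$ lie on its unique
circuit. After conjugation by a diagonal element of $\hat W$, the $r_i$ with
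$i\ne k$ are permutation matrices and $r_k=(v_j\ \eta v_{j'})$ for some
$\eta\in\langle\zeta\rangle$. The product $r_1\cdots r_n$ has two cycles, of
colours $\eta$ and $\eta^{-1}$.
\end{lemma}
\begin{proof}
The edges other than $r_k$ form a spanning tree, and we rescale the basis along it.
The product is conjugate to $(r_{k+1}\cdots r_nr_1\cdots r_{k-1})r_k$. The first
factor is the permutation matrix of an $n$-cycle, and $r_k$ splits that cycle into
one containing $j$ and one containing $j'$.
\end{proof}

These $r_i$ generate $W$ exactly when $\eta$ is primitive. So a quasi-Coxeter
element has two cycles with mutually inverse primitive colours, as is known
\cite{LW,DLM}. Conjugation in $\hat W$ and Galois automorphisms preserve $T$, so its
interval depends only on $e$ and $\{p,q\}$. We therefore fix a quasi-Coxeter
element $w$ whose cycles have colours $\zeta$ and $\zeta^{-1}$. We write
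$V=V_1\oplus V_2$ and $w=(\delta_1,\delta_2)$ accordingly, and label the two orbits
of $w$ on $\Omega$ so that
\[ wx_i=x_{i+1},\quad x_{i+p}=\zeta x_i,\qquad
   wy_j=y_{j-1},\quad y_{j+q}=\zeta y_j. \]
We call these orbits the two \emph{circles}; they have $ep$ and $eq$ points. The
reflections $(x_i\ y_j)$ are the \emph{through} reflections. The matrix
$\theta=(\zeta\,\mathrm{Id}_{V_1},\mathrm{Id}_{V_2})$ commutes with $w$, and its
centraliser in $\hat W$ consists of the block diagonal elements.

Let $P$ be the interval $[1,w]$ in $(W,T)$, and $L$ the interval $[1,w]$ in
$(\hat W,\hat T)$. Let $E$ be the set of block diagonal elements of $L$, and put
$D=P\cap E$. Since $\ell$ is additive over the blocks,
$E=[1,\delta_1]\times[1,\delta_2]$.

The next lemma is due to Brady and Watt \cite{BW}; we include its short proof.

\begin{lemma}\label{lem:mov}
For $u,v\in L$, we have $u\le v$ if and only if $\Mov(u)\subseteq\Mov(v)$.
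\end{lemma}
\begin{proof}
If $u\le v$, then the inclusion $\Mov(v)\subseteq\Mov(u)+\Mov(u^{-1}v)$ is an
equality, by dimension. For the converse, note that $w-1$ is invertible. The space
$U=\Fix(u^{-1}w)$ has dimension $\ell(u)$, and $u=w$ on it, so
$U=(w-1)^{-1}\Mov(u)$. The same holds for $v$. Hence, if
$\Mov(u)\subseteq\Mov(v)$, then $u$ and $v$ agree on $U$ and on $\Fix(v)$. These
subspaces meet trivially, because $\Fix(w)=0$. So
$\ell(u^{-1}v)\le\ell(v)-\ell(u)$.
\end{proof}

\begin{lemma}\label{lem:nc}
Let $u\in\hat W$. Let $\pi$ be a $\zeta$-invariant partition of $\Omega$ that
refines the orbits of $u$, and is noncrossing for the cyclic order that $u$ defines
on each orbit. Then there is $m\le u$ in $\hat W$ such that $\Mov(m)$ is spanned by
the differences $a-a'$ with $a,a'$ in the same part of $\pi$.
\end{lemma}
\begin{proof}
Let $m$ cycle each part in the order given by $u$. It commutes with $\zeta$, so
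lies in $\hat W$, and $\Mov(m)$ is as stated. By Biane's theorem \cite{Biane}, the
dimensions of the moved spaces of $m$ and $m^{-1}u$ in the permutation module
$\C\Omega$ add up to that of $u$. This module is the direct sum of the eigenspaces
of $\zeta$, one of which is isomorphic to $V$. The dimensions are subadditive on
each summand, so they are additive on each.
\end{proof}

\begin{lemma}\label{lem:types}
\begin{itemize}
\item[(i)] In a reduced $\hat T$-factorisation of $w$, either all factors lie in
$T$, or all are block diagonal. In the second case there is exactly one diagonal
reflection in each block, and these have colours $\zeta$ and $\zeta^{-1}$.
\item[(ii)] $P=L\cap W$, and $\ell_T=\ell$ on $P$. So $P$ is an induced subposet of
$L$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) As $w$ has colour $1$, there cannot be exactly one diagonal factor. If there are
at least two, then at most $n-2$ factors lie in $T$, and their graph has at least
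two components. Each component is a union of cycles of $w$. So the components are
the two cycles, and there are exactly two diagonal factors. The colours of the cycles
give the rest.

(ii) We have $\ell\le\ell_T$ and $\ell_T(w)=\ell(w)=n$, so $P\subseteq L$ and the
lengths agree on $P$. Conversely, let $u\in L\cap W$, and concatenate reduced
$\hat T$-factorisations of $u$ and $u^{-1}w$. If there are diagonal factors then,
since $u$ has colour $1$, both occur in the same half. Hurwitz moves make them
adjacent, and their product is also a product of two elements of $T$. So $u\in P$.
\end{proof}

\section{Presentations as quotients of $A(\tilde A_{n-1})$}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
Let $\xi\in\C$ have modulus $1$ and infinite order. The Coxeter group $\tilde W$ of
type $\tilde A_{n-1}$ is the group of monomial matrices of colour $1$ with nonzero
entries in $\langle\xi\rangle$. Its simple reflections are $s_i=(v_i\ v_{i+1})$ for
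$i<n$, and $s_n=(v_n\ \xi v_1)$. The Coxeter element
\[ c=s_{t+2}\cdots s_{n-1}s_n\,s_{t+1}\cdots s_2s_1 \]
has cycles on $\{2,\dots,t+2\}$ and $\{t+3,\dots,n,1\}$. By Lemma~\ref{lem:graph}
their colours are $\xi^{\pm1}$. We may take $w$ to be the image of $c$ under
$\xi\mapsto\zeta$, and we define $x_i$, $y_j$ and $\theta$ for $c$ as we did for $w$.

By \cite{Digne} and \cite[Theorem C]{MS}, the map $a_i\mapsto s_i$ is an isomorphism
from $A(\tilde A_{n-1})$ to the interval group $A$ of $c$. Conjugation by $\theta$
induces an automorphism of $A$, which we also call $\theta$. We first show that the
interval group of $w$ is the largest quotient of $A$ on which $\theta^e$ induces
the identity.

Reduced factorisations of $c$ map to reduced factorisations of $w$, and we claim
that this map is onto. The graph of a reduced factorisation of $w$ is connected,
because each component carries a matrix of colour $1$. Lift the factors to
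$\tilde W$. By Lemma~\ref{lem:graph}, we can adjust the lift of one factor on the
circuit so that the cycles of the product have the same colours as those of $c$.
The product is then conjugate to $c$ by a diagonal matrix with entries in
$\langle\xi^e\rangle$, and this proves the claim. So the interval group of $w$ is
obtained from $A$ by identifying those reflections below $c$ that have the same
image in $W$.

Two through reflections have the same image exactly when they are conjugate under a
power of $\theta^e$. Next let $r=(x_i\ x_{i+k+jp})\le c$, with $0<k<p$. The cycles
of $rc$ have colours $\xi^{-j}$, $\xi^{j+1}$ and $\xi^{-1}$. As $rc$ is a product of
$n-1$ reflections, it fixes a nonzero vector, so $j\in\{0,-1\}$. These two
reflections have different images in $W$, and the other circle is similar. So the
only identifications are the relations $r=\theta^e(r)$, as required.

The automorphism $\theta$ fixes $\Delta=Xa_nYa_1$, and it fixes each $a_i$ with
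$i\ne1,t+2$. These elements and $a_1$ generate $A$. So it is enough to impose the
single relation $\theta^e(a_1)=a_1$.

Finally, the identity $Xa_nYa_1=Yba_1\cdot(Ya_1)^{-1}X(Ya_1)$ is realised by Hurwitz
moves. Hence $b$ is the generator $(v_2\ \xi v_1)$, and $u=ba_1$ is a generator
whose matrix is diagonal. So $b=\theta^\epsilon(a_1)$ for some $\epsilon=\pm1$, and
$\theta(u)=u$. The elements $r_k=\theta^{\epsilon k}(a_1)$ therefore satisfy
$r_{k+1}r_k=u$ and $r_{k+2}u=ur_k$. It follows by induction that
$r_e\Pi_{e-1}=\Pi_e$, where $\Pi_k=ba_1b\cdots$ has $k$ letters. Thus $r_e=a_1$ is
equivalent to $\BR_e(a_1,b)$.
\end{proof}

\section{Proving the main theorem}\label{sec:main}

In this section $e\ge3$. We write $M$ and $G$ for the interval monoid and group of
$P$, and $\Gamma^+$ and $\Gamma$ for those of $L$.

\subsection{A lattice containing the interval}

We begin by describing the coatoms of $L$, that is, the elements $c=rw$ with
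$r\in\hat T$ and $\ell(c)=n-1$. Such an element has one cycle of colour $1$. Let
$B\subseteq\Omega$ be an orbit of $c$ lying over that cycle, so that $\Fix(c)$ is
spanned by the sum of the vectors in $B$. Let $\pi(c)$ be the partition of $\Omega$
into the $e$ sets $\zeta^kB$ and the remainder $Z$, which may be empty. Taking inner
products with the fixed vector, we find that for all $a,a'\in\Omega$,
\[ a-a'\in\Mov(c)\iff a\mbox{ and }a'\mbox{ lie in the same part of }\pi(c).
   \tag{$*$} \]

There are two kinds of coatom.
\begin{itemize}
\item[(1)] If $r=(x_{i+1}\ y_j)$ is any through reflection, then $c=rw$ has the orbit
\[ B=(x_{i+1},\dots,x_{i+p},\,y_{j+q},\dots,y_{j+1}), \]
in this cyclic order, and $Z$ is empty. In particular, all through reflections lie
in $L$.
\item[(2)] Otherwise $c\in E$. Here $c$ agrees with $w$ except at the predecessors
of the points moved by $r$. So $B$ is an arc of one circle, with at most $p$ points
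if it lies in $V_1$ and at most $q$ points if it lies in $V_2$.
\end{itemize}

\begin{proposition}\label{prop:lattice}
$L$ is a lattice.
\end{proposition}
\begin{proof}
We first show that any two coatoms $c,c'$ have a meet. Write $B',Z'$ for the sets
attached to $c'$, and let $\pi$ be the common refinement of $\pi(c)$ and $\pi(c')$.
It suffices to find $m\in L$ such that $\Mov(m)$ is spanned by the differences
within parts of $\pi$. For then $m\le c,c'$, by $(*)$ and Lemma~\ref{lem:mov}.
Moreover, if $u\le c,c'$, then $\Mov(u)$ is spanned by roots, and these lie in
$\Mov(m)$ by $(*)$; so $u\le m$.

Suppose that $c$ and $c'$ are both of kind (2). On each circle, each of $\pi(c)$ and
$\pi(c')$ consists of some arcs and at most one further part, and so is noncrossing.
Hence $\pi$ is noncrossing on each circle. Apply Lemma~\ref{lem:nc} to $w$ and the
restrictions of $\pi$ to the two circles. The only part of $\pi$ that can meet both
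circles is $Z\cap Z'$. For $a$ in that part we have $a-\zeta a\in\Mov(m)$, and so
$a\in\Mov(m)$. Thus $\Mov(m)$ is as required.

So we may assume that $c$ is of kind (1). Then $\pi$ refines the orbits of $c$, and
by Lemma~\ref{lem:nc} it suffices to show that $\pi$ is noncrossing on $B$. If $c'$
is of kind (2), then every part of $\pi$ in $B$, other than $B\cap Z'$, is an arc of
$B$, and we are done.

If $c'$ is of kind (1), then the sets $\zeta^kB'$ divide $x_{i+1},\dots,x_{i+p}$
into two consecutive arcs $X_0\subseteq\zeta^kB'$ and $X_1\subseteq\zeta^{k+1}B'$,
one of which may be empty. They divide $y_{j+1},\dots,y_{j+q}$ similarly into
$Y_0\subseteq\zeta^lB'$ and $Y_1\subseteq\zeta^{l+1}B'$. These four arcs occur
around $B$ in the order $X_0,X_1,Y_1,Y_0$. So there is a crossing only if
$X_0\cup Y_1$ and $X_1\cup Y_0$ are both parts of $\pi$. That requires
\[ k\equiv l+1\quad\mbox{and}\quad k+1\equiv l\pmod e, \]
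which is impossible since $e\ge3$.

Thus any two coatoms have a meet and, by duality, any two atoms have a join. Now let
$ur$ and $ur'$ cover $u$ in $L$. Left multiplication by $u$ is an isomorphism from
$[1,u^{-1}w]$ to $[u,w]$, so $u(r\vee r')$ is their join. A finite bounded poset in
which any two elements covering a common element have a join is a lattice
\cite[Lemma 2.1]{BEZ}.
\end{proof}

\begin{remark}\label{rem:bowtie}
Let $p,q\ge2$. The join in $L$ of $(x_0\ x_1)$ and $(x_1\ x_p)$ is the element
$u\in[1,\delta_1]$ with moved space $\langle x_0,x_1\rangle$. It has colour $\zeta$,
so $u\notin P$. For each of the $q$ diagonal reflections $\tau\le\delta_2$, the
element $u\tau$ is a minimal upper bound in $P$ for these two reflections. So $P$
is not a lattice.
\end{remark}

\subsection{The amalgamated product}

Theorem~\ref{thm:garside} now applies to $L$. Conjugation by $\theta$ is an
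automorphism of $L$ with fixed set $E$, so $E$ is a sublattice and the theorem
applies to $E$ too. The interval group of $E$ is $F=F_1\times F_2$, where $F_i$ is
the interval group of $[1,\delta_i]$. A normal form in $F$ is also a normal form in
$\Gamma$, and the automorphism of $\Gamma$ induced by $\theta$ acts on normal forms
factor by factor. We may therefore identify $F$ with the fixed subgroup of $\theta$
in $\Gamma$, and then $F\cap\Gamma^+=F_1^+\times F_2^+$ and $F\cap L=E$.

By Lemma~\ref{lem:types}\,(i), each reduced factorisation of $\delta_i$ contains
exactly one diagonal reflection. So counting diagonal reflections defines a
homomorphism $\chi_i:F_i\to\Z$, with values $0$ and $1$ on $[1,\delta_i]$. Put
$\chi=\chi_1-\chi_2:F\to\Z$ and $H=\ker\chi$. An element $u\in E$ has colour
$\zeta^{\chi(u)}$, so $E\cap H=D$.

Let $K_L$, $K_P$ and $K_E$ be the interval complexes. Refining a cell to a reduced
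factorisation and applying Lemma~\ref{lem:types}, we see that $K_L=K_P\cup K_E$.
The intersection $K_D=K_P\cap K_E$ consists of the cells of $K_E$ whose entries all
lie in $D$.

\begin{lemma}\label{lem:KD}
$K_D$ is aspherical, and $\pi_1(K_D)$ maps isomorphically onto $H\le F$.
\end{lemma}
\begin{proof}
Let $\tilde K$ be the universal cover of $K_E$, and let $\tilde K_H$ be the
subcomplex spanned by $H$. Then $K_D=\tilde K_H/H$. As $\tilde K$ is contractible,
it suffices to deformation retract $\tilde K$ onto $\tilde K_H$.

The points of $\tilde K$ correspond to the nondecreasing right-continuous step
functions $f:\R\to F$ with $f(s+1)=f(s)\Delta$. The values of such a function on
$[0,1)$ span a simplex, and the lengths of the steps are the barycentric
coordinates. The topology is given by the metric that measures the subset of
$[0,1)$ on which two functions differ.

Write $f=(f_1,f_2)$. The function $\chi_if_i$ is nondecreasing, integer valued, and
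increases by $1$ in each period. Hence $\chi_if_i(s)=\lfloor s+\alpha_i\rfloor$,
where $\alpha_i=\int_0^1\chi_if_i$. This number depends continuously on $f$, and
$f\in\tilde K_H$ if and only if $\alpha_1=\alpha_2$. For $0\le\lambda\le1$, send $f$
to the function
\[ s\longmapsto\bigl(f_1(s+\lambda(\alpha_2-\alpha_1)),\,f_2(s)\bigr). \]
This is continuous in $(f,\lambda)$, because $f_1$ has at most $n$ jumps in each
period, and it is the required deformation retraction.
\end{proof}

\begin{proposition}\label{prop:amalgam}
$\Gamma=G*_HF$, and $K_P$ is aspherical.
\end{proposition}
\begin{proof}
By van Kampen's theorem, $\Gamma$ is the pushout of $G\leftarrow H\to F$. The map
$H\to\Gamma$ is injective, so $H\to G$ is injective. Thus the pushout is an
amalgamated product, and $G$ embeds in it.

In the contractible universal cover of $K_L$, the preimages of $K_P$, $K_E$ and
$K_D$ are therefore disjoint unions of copies of their universal covers. The
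components of the last of these are contractible, by Lemma~\ref{lem:KD}. The
Mayer--Vietoris sequence now shows that the universal cover of $K_P$ has no homology
in positive degrees, and so it is contractible.
\end{proof}

This proves that $G$ embeds in the Garside group $\Gamma$, and it proves part (f) of
Theorem~\ref{thm:main}. Part (c) follows, since $K_P$ has finite dimension. We note
that $G\cap F=H$, and hence that $G\cap L=P$.

The Bass--Serre tree of the amalgam has an edge $yH$ joining the vertices $yG$ and
$yF$, for each $y\in\Gamma$. If $y\notin G$, then this edge is not incident with the
vertex $G$. We define the \emph{gate} of $y$ to be the first edge $hH$ (where
$h\in G$) on the path from the vertex $G$ to $yH$. Gates are equivariant under left
multiplication by $G$.

\begin{lemma}\label{lem:gate}
Let $y\notin G$, and let $y'=yu^{\pm1}$ with $u\in L$. Then either $y'\notin G$ and
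$y'$ has the same gate as $y$, or $y'$ is an element of the gate of $y$.
\end{lemma}
\begin{proof}
We have $u\in G\cup F$, so the edges $yH$ and $y'H$ share a vertex, and that vertex
is not $G$.
\end{proof}

\subsection{The monoid and the parabolic subgroups}

Put $H^+=H\cap\Gamma^+$. This is the set of pairs
$(g_1,g_2)\in F_1^+\times F_2^+$ with $\chi_1(g_1)=\chi_2(g_2)$.

\begin{lemma}\label{lem:sigma}
There is a monoid homomorphism $\sigma:H^+\to M$ with $\sigma(u)=u$ for all
$u\in D$.
\end{lemma}
\begin{proof}
Write each $g_i$ as a word over $[1,\delta_i]$, and call a letter \emph{marked} if
$\chi_i$ takes the value $1$ on it. The two words have equally many marked letters.
Shuffle them so that their $k$-th marked letters are adjacent for every $k$, and
merge each such pair into one letter. The result is a word over $D$, and we let
$\sigma(g_1,g_2)$ be its value in $M$.

Unmarked letters from different blocks commute in $M$, so the value does not depend
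on the shuffle. Next suppose that adjacent letters $u,u'$ of one word are replaced
by $uu'$, using a defining relation of $F_i^+$. At most one of $u,u'$ is marked, so
we can choose a shuffle in which the corresponding letters of $D$ are adjacent. The
change is then a defining relation of $M$. Hence $\sigma$ is well defined, and it is
clearly multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(d)]
Define $\sigma$ on $P$ to be the natural map to $M$. This agrees with
Lemma~\ref{lem:sigma} on $P\cap H^+=D$.

Consider a word over $L$ that represents an element of $G$, viewed as a path in
$\Gamma$ starting at $1$. Let $g_0,\dots,g_k$ be the successive vertices of the path
that lie in $G$. If $g_{i-1}$ and $g_i$ are adjacent on the path, then
$g_{i-1}^{-1}g_i\in P$. If not, then $g_{i-1}^{-1}g_i\in H^+$, by
Lemma~\ref{lem:gate}. So we can assign to the word the \emph{value}
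\[ \sigma(g_0^{-1}g_1)\cdots\sigma(g_{k-1}^{-1}g_k)\in M. \]
The value of a word over $P$ is the element of $M$ that it represents.

We claim that the defining relations of $\Gamma^+$ preserve values. Applying such a
relation inserts or deletes a vertex $y$ between two vertices $x$ and $z$. If
$y\notin G$, then the $g_i$ are unchanged. If $x,y,z\in G$, then the change is a
defining relation of $M$.

In the remaining case $y\in G$, and the corresponding $2$-cell is not in $K_P$. So
it is in $K_E$, and $x,z\in yF$. Let $x'$ be the last vertex in $G$ before $y$. If
$x\in G$, then $x'=x\in yF\cap G=yH$. If not, then the gate of $x$ is $yH$, and
again $x'\in yH$ by Lemma~\ref{lem:gate}. Similarly the first vertex $z'$ in $G$
after $y$ lies in $yH$. Then
$\sigma(x'^{-1}y)\sigma(y^{-1}z')=\sigma(x'^{-1}z')$ by Lemma~\ref{lem:sigma}, which
proves the claim.

Two words over $P$ that are equal in $G$ are equal in $\Gamma^+$. By the claim they
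are equal in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(e)]
Let $M_v$ and $G_v$ be the interval monoid and group of $v\in P$. If one side of a
defining relation of $M$ is a word over $[1,v]$, then so is the other, by
Lemma~\ref{lem:mov}. Hence $M_v$ embeds in $M$. Every element of $G_v$ has the form
$mv^{-j}$, with $m\in M_v$ and $j\ge0$. If its image in $G$ is trivial, then $m=v^j$
in $M$ by (d), and so $m=v^j$ in $M_v$. Thus $G_v$ embeds in $G$.

A reduced factorisation of $v$ extends to one of $w$. So each component of its graph
is a tree, except for at most one that contains the circuit. A tree component
contributes a cycle of colour $1$, whose interval is that of a Coxeter element of a
symmetric group, with interval group a braid group \cite{Bessis}. The other
component contributes a quasi-Coxeter element, by Lemma~\ref{lem:graph}. Only that
component has basis vectors in its moved space, so no root in $\Mov(v)$ involves two
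components. Hence $[1,v]$ is the product of the intervals of the components.
\end{proof}

\subsection{The word and conjugacy problems}

\begin{proposition}\label{prop:retract}
There are a finite generating set $S\supseteq P$ of $G$ and a map
$\rho:\Gamma\to G$ such that $\rho(1)=1$, $\rho(gy)=g\rho(y)$ for $g\in G$, and
$\rho(y)^{-1}\rho(yu)\in S$ for all $y\in\Gamma$ and $u\in L$.
\end{proposition}
\begin{proof}
The automorphism $\theta$ of $\Gamma$ preserves the order, and $\theta^e=1$. So
\[ \mu(y)=y\wedge\theta(y)\wedge\dots\wedge\theta^{e-1}(y) \]
lies in $F$. The map $\mu$ fixes $1$ and is $F$-equivariant. It preserves the order
and commutes with right multiplication by $\Delta$, so for $u\in L$ we have
$\mu(y)^{-1}\mu(yu)\in L\cap F=E$.

Now put $\nu(y)=\mu(y)\delta_1^{-\chi(\mu(y))}\in H$. This map is $H$-equivariant
and is the identity on $H$. Conjugation by $\delta_1$ permutes $E$, so
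$\nu(y)^{-1}\nu(yu)$ lies in the finite set
$S_0=\{u'\delta_1^{-\chi(u')}:u'\in E\}\subseteq H$. We take $S=P\cup S_0$.

Define $\rho(y)=y$ for $y\in G$, and $\rho(y)=h\nu(h^{-1}y)$ if $y\notin G$ has gate
$hH$. The second formula does not depend on the representative $h$, and it is also
valid for $y\in hH$. The map $\rho$ is $G$-equivariant. If $y$ and $yu$ both lie in
$G$, then $u\in P$. Otherwise, by Lemma~\ref{lem:gate}, the second formula applies
to both with the same $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(a)]
The word problem is soluble in the biautomatic group $\Gamma$, and hence in $G$. A
word of length $l$ over $P^{\pm1}$ that is trivial in $G$ bounds a van Kampen
diagram over $K_L$ with $O(l^2)$ triangles. The map $\rho$ fixes its boundary, and
sends each triangle to a relation of length at most three over $S^{\pm1}$. This
gives the isoperimetric inequality.

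For the conjugacy problem we combine $\rho$ with the usual convexity argument for
Garside groups. Let $g,g'\in G$ be given by words of length at most $l$ over
$P^{\pm1}$, and suppose that $g'=x^{-1}gx$ with $x\in G$. Some positive power of
$\Delta$ is central, so we may assume that $x\in\Gamma^+$. The set
\[ \mathcal Y=\{y\in\Gamma:\ y\Delta^{-l}\le gy\le y\Delta^l\} \]
contains $1$ and $x$. By Theorem~\ref{thm:garside}\,(i), it is closed under meets
and under right multiplication by $\Delta$. So it contains the elements
$z_j=\Delta^j\wedge x$ for $j\ge0$. These start at $1$, are eventually equal to $x$,
and satisfy $z_j^{-1}z_{j+1}\in L$.

Since $\Delta^{-l}\le z_j^{-1}gz_j\le\Delta^l$, the element $z_j^{-1}gz_j$ has length
at most $3l$ over $L^{\pm1}$. By Proposition~\ref{prop:retract}, the element
\[ g_j=\rho(z_j)^{-1}g\rho(z_j)=\rho(z_j)^{-1}\rho(gz_j) \]
has length at most $3l$ over $S^{\pm1}$, and $g_{j+1}$ is the conjugate of $g_j$ by
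an element of $S$. Thus $g$ and $g'$ are conjugate in $G$ if and only if one can be
reached from the other by successive conjugations by elements of $S$, within the
ball of radius $3l$. That is a finite search.
\end{proof}

\subsection{The centre}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(b)]
Let $z$ be central in $G$, and write $z=\Delta^jz_0$, where $z_0\in\Gamma^+$ and
$s=z_0\wedge\Delta\ne\Delta$. We shall show that $s=1$, so that $z_0=1$.

Let $r\in T\cap P$. Conjugation by $z_0$ permutes these generators, so
$z_0\le rz_0$. Also $\Delta\le r\Delta$. Hence $s\le rz_0\wedge r\Delta=rs$, and so
$r\vee s\le rs$. If $r\not\le s$ then, comparing lengths, we get
$rs=r\vee s\in L$, and hence $r\le ws^{-1}$. So the root of $r$ lies in one of the
complementary subspaces $\Mov(s)$ and $\Mov(ws^{-1})$.

It follows that any three pairwise non-proportional coplanar roots of reflections in
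$P$ lie in the same one of these subspaces. If $p\ge2$, then $(x_i\ x_{i+1})\in P$,
so $x_i-y_j$ and $x_{i+1}-y_j$ lie in the same subspace. If $q\ge2$, the same holds
for $x_i-y_j$ and $x_i-y_{j+1}$. Since $n\ge3$ and
$(x_{i+p}\ y_{j+q})=(x_i\ y_j)$, these steps connect all through reflections. Their
roots span $V$. So one of the two subspaces is $V$, and as $s\ne\Delta$ we have
$s=1$.

Thus the centre is contained in the infinite cyclic group $\langle\Delta\rangle$.
The element $\Delta^k$ is central if and only if $w^k$ commutes with all reflections
in $P$. These generate the irreducible group $W$, so the condition is that $w^k$ is
scalar. Equivalently, $p$ and $q$ divide $k$, and $k/p+k/q\equiv0\pmod e$. The least
such $k>0$ is $epq/\gcd(ep,eq,n)$.
\end{proof}

\section{The group $G_{4,1}$}\label{sec:four}

Let $\mathcal M$ be the mapping class group of the sphere with six punctures, namely
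$0$, $\infty$, and four points $z_1,\dots,z_4$ in cyclic order on the unit circle.
Let $\mathcal M_0$ be the subgroup fixing $0$ and $\infty$. We need the following
known results.
\begin{itemize}
\item[(1)] The group $A=A(\tilde A_3)$ embeds in $\mathcal M_0$, with $a_i$ the half
twist about the arc from $z_i$ to $z_{i+1}$. Its image is the kernel of the total
winding number about $0$, taken modulo $4$ \cite{CC}.
\item[(2)] By the Birman--Hilden theorem \cite[Chapter 9]{FM}, there is a surjection
$\mathcal M\to\PSp$ whose kernel $\mathcal I$ is the Torelli group of genus two. The
group $\mathcal I$ fixes each puncture. The twists about separating curves in genus
two correspond to the squares $T_\gamma^2$ of twists about curves $\gamma$ with
three punctures on each side. We call these the \emph{separating twists}.
\item[(3)] Each separating twist determines a symplectic splitting of $\Z^4$, and
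two are conjugate in $\mathcal I$ if and only if their splittings agree
\cite{Johnson}. The group $\mathcal I$ is free, with a basis consisting of one
separating twist for each splitting \cite{Mess}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Here $\Delta=a_3a_4a_2a_1$. In the notation of the proof of Theorem~\ref{thm:pres},
$c^2$ is a scalar multiple of $\theta^2$. So $G=G_{4,1}$ is the largest quotient of
$A$ in which $\Delta^2$ is central, and $G/\langle\Delta^2\rangle=A/N$, where $N$ is
the normal closure of $\Delta^2$ in $A$.

Follow the four strands of $\Delta$, applying $a_1$ first. Those starting at
$z_1,z_4$ travel in one direction around $0$, and those starting at $z_2,z_3$ travel
in the other. At each of the four crossings, a strand of the first pair passes a
strand of the second, always on the same side. Hence there is a curve $\gamma$
separating the two pairs, and separating $0$ from $\infty$, such that
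$\Delta=d_1d_2$, where $d_i$ rotates one pair by one step on its own side of
$\gamma$. The two rotations commute and have opposite directions, so
$d_1^2=d_2^2=T_\gamma^{\pm1}$ and $\Delta^2=T_\gamma^{\pm2}$.

The element $d_1$ fixes $\gamma$ and has winding number $\pm1$, so
$\mathcal M_0=A\langle d_1\rangle$. Thus $N$ is normal in $\mathcal M_0$, and is
generated by the separating twists whose curves separate $0$ from $\infty$. Call the
other separating twists \emph{surviving}. By (2) and (3), $N$ is the normal closure
in $\mathcal I$ of part of a basis, and $\mathcal I/N$ is free on the surviving
members of that basis. There are at least four of these, one for each partition of
the punctures into two triples with $0$ and $\infty$ together.

So $(A\cap\mathcal I)/N$, which has finite index in $\mathcal I/N$, is a nonabelian
free normal subgroup of $A/N$. The quotient has finite index in $\PSp$. Both of these
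groups have trivial centre, and hence so does $A/N$. The centre of $G$ is therefore
$\langle\Delta^2\rangle$, which is infinite because exponent sum is defined on $G$.

A word is trivial in $G$ if and only if it has exponent sum zero and represents an
element $g$ of $N$. To decide whether $g\in N$, we first check that $g$ has trivial
image in $\PSp$. If so, we use the solution of the word problem in $\mathcal M$ to
search for an equation $g=vh$ of the following form: $h$ is a product of generators
of $N$ and their inverses, and $v$ is a freely reduced word over a set of surviving
twists with pairwise distinct splittings. Such an equation exists, by (3), so the
search terminates.

Suppose that $v$ involves $j$ twists. They are conjugate to distinct basis elements
of $\mathcal I/N$, so are independent in its abelianisation. The subgroup that they
generate is therefore free of rank $j$, and so they generate it freely. Hence
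$g\in N$ if and only if $v$ is the empty word.
\end{proof}

\end{document}
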